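\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem*{Conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Question}[Theorem]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\RR}{\mathcal{R}}
\DeclareMathOperator{\tw}{tw}
\DeclareMathOperator{\fd}{fd}

\title{Companions and patterns of satellite Lorenz knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Birman and Kofman asked whether a Lorenz knot can be a satellite of a non-Lorenz knot. De Paiva and Purcell conjectured that the companion and the pattern of a satellite Lorenz knot are both Lorenz knots. We settle special cases of this conjecture; the general case remains open.

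We prove that every companion of braid index at most three is a Lorenz knot, with no assumption on the satellite. For companions of any braid index $m$, we bound the simplicial volume in terms of $m$ alone.

We then show that one wide gap between the exponents of a Lorenz word constrains all essential tori of the knot. When all gaps are wide, the pattern is always a Lorenz knot, and so is the companion, except possibly when certain exponents are tied.
\end{abstract}

\maketitle

\renewcommand{\contentsname}{Plan of the paper}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection*{Context and motivation}

The \emph{Lorenz knots} are the periodic orbits carried by the Lorenz template. Their study was initiated by J. Birman and R. Williams \cite{BW}, and \'E. Ghys \cite{Ghys} identified them with the closed orbits of the geodesic flow of the modular orbifold. Apart from the two boundary orbits, they are indexed by the primitive cyclic words
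\begin{equation*}
w=L^{a_1}R^{b_1}\cdots L^{a_t}R^{b_t}
\qquad a_i,b_i\ge 1 \qquad i\in \Z/t.
\end{equation*}
The knot $K(w)$ has braid index $t$, by \cite{BW,FW}.

Every non-trivial knot is a torus knot, a hyperbolic knot or a satellite. In the last case its exterior contains an essential torus, which bounds a knotted solid torus. The core of this solid torus is the \emph{companion}. Re-embedding the solid torus in the standard way, respecting the preferred longitudes, turns the knot into its \emph{pattern}.

Every Lorenz knot has cables which are Lorenz knots \cite[Theorem 6.2]{BW}, and H. Morton conjectured that there are no other satellite Lorenz knots \cite[Conjecture 5.2]{Deh}. J. Birman and I. Kofman asked whether a Lorenz knot can be a satellite of a non-Lorenz knot \cite[Question 5]{BK}. T. de Paiva and J. Purcell found satellite Lorenz knots which are not cables, and proposed the following amendment \cite[Conjecture 1.2]{dPP}.

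\begin{Conjecture}[Lorenz satellite conjecture]
The companion and the pattern of a satellite Lorenz knot are Lorenz knots.
\end{Conjecture}

They checked it for several families, in particular for knots obtained by adding sufficiently many full twists to torus knots. Further families of satellite and hyperbolic Lorenz knots appear in \cite{dPP2,dP}. The strongest general constraint that we know is due to T. Ito \cite{Ito}: when a positive braid with a full twist closes to a satellite, the companion and the pattern are again positive braids with a full twist.

We prove parts of the conjecture, and not the whole of it. Our first two theorems apply to all Lorenz knots. The other two concern words whose exponents are well separated.

\subsection*{Companions and powers of braids}

We begin by answering the question of Birman and Kofman for closed $3$-braids.

\begin{Theorem}[Companions on three strands]\label{Thm:three}
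A non-trivial knot of braid index at most $3$ is a companion of a Lorenz knot if and only if it is a Lorenz knot.
\end{Theorem}

Thus Ito's necessary condition is not sufficient: some positive braids with arbitrarily many full twists close to knots which have no Lorenz satellite (Remark \ref{Rem:example}).

The proof rests on the following statement, which holds for any number of strands. The minimal braids of Lorenz links are called \emph{V-braids} \cite{dP}, and we recall them in Section \ref{sec:coils}. We denote by $\lVert\cdot\rVert$ the simplicial volume.

\begin{Theorem}[Powers of the companion]\label{Thm:powers}
Let $J$ be a companion of $K(w)$, with braid index $m$. Then $J$ is the closure of an $m$-braid $\gamma$ such that $\gamma^t$ is conjugate to a product of $t$ V-braids. Moreover $\lVert S^3\setminus J\rVert\le 8m^3$.
\end{Theorem}

Volume bounds for Lorenz knots, such as those of \cite{CFKNP}, also bound the volume of $J$, but they grow with the winding number $t/m$ of the satellite. The present bound is independent of it.

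\subsection*{Essential tori and gaps between exponents}

An \emph{$L$-level} of $w$ is a set of the form $H=\{i\in\Z/t\mid a_i\ge v\}$ with $2\le \#H\le t-1$. Its \emph{gap} and its \emph{spacing} are
\begin{equation*}
g(H)=\min_{i\in H}a_i-\max_{i\notin H}a_i
\qquad\text{and}\qquad
k(H)=\min\{k\ge 1\mid H\cap(H+k)\ne\emptyset\}.
\end{equation*}
The $R$-levels are defined likewise from the $b_i$. A level is \emph{wide} when $g(H)\ge 32\,k(H)$. We shall see that the braid index $m$ of a companion divides $t$, so that residue classes modulo $m$ make sense in $\Z/t$.

\begin{Theorem}[One wide level]\label{Thm:wide}
Suppose that $w$ has a wide level $H$. Then $K(w)$ is not a torus knot. If it has a companion of braid index $m$, then $H$ is contained in one class modulo $m$, or is a union of such classes.
\end{Theorem}

The other exponents are arbitrary. For instance $K(w)$ is hyperbolic as soon as $t\ge 3$ and $\min(a_1,a_2)\ge a_i+32$ for all $i\ne 1,2$.

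Call $w$ \emph{sparse} when all its levels are wide. Say that a sequence $(a_i)_{i\in \Z/t}$ is \emph{almost $m$-periodic} when it is constant on every class modulo $m$, with the possible exception of one class $P$ such that $a_i\ge a_j$ for all $i\in P$ and $j\notin P$. It is \emph{strictly} almost $m$-periodic when there is no exceptional class, or when these inequalities are strict. We apply these terms to $w$ when they hold for both $(a_i)$ and $(b_i)$.

\begin{Theorem}[Sparse words]\label{Thm:sparse}
Let $m$ be a divisor of $t$ with $1<m<t$.
\begin{enumerate}
\item If $w$ is sparse and $K(w)$ has a companion of braid index $m$, then $w$ is almost $m$-periodic and the pattern is a Lorenz knot.
\item If $w$ is strictly almost $m$-periodic, then $K(w)$ has exactly one companion of braid index $m$, and it is a Lorenz knot.
\end{enumerate}
\end{Theorem}

The satellites in the second item are of the kind constructed in \cite{dPP,dP}. The main point is the first item, which proves the pattern half of the conjecture for every sparse word.

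\section{Coils and V-braids}\label{sec:coils}

\subsection{Coils}

Let $\BB_n$ be the braid group on $n$ strands. We read words from left to right, and in the generator $\sigma_i$ the strand going to the right passes over. Put $\delta_r=\sigma_1\cdots\sigma_{r-1}$, with $\delta_1=1$, and let $\Delta_r$ be the half twist on the first $r$ strands, so that $\delta_r^r=\Delta_r^2$. We abbreviate $\delta=\delta_n$ and $\Delta=\Delta_n$. A \emph{permutation braid} is a positive braid in which any two strands cross at most once.

\begin{Definition}
A \emph{coil} is a word $\delta_{r_1}\cdots\delta_{r_s}$, possibly empty, with $1\le r_1\le\dots\le r_s\le n$. Each factor $\delta_r$ \emph{moves} the strand in position $1$ to position $r$. A \emph{V-braid} is a product $x\Delta y\Delta$ where $x,y$ are coils.
\end{Definition}

If $x$ is a coil then so is $x\Delta^2$.

\begin{Lemma}[Deleting strands]\label{Lem:delete}
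Deleting strands from a coil yields a coil, in which each remaining strand is moved as often as before. Hence deleting strands from a V-braid yields a V-braid.
\end{Lemma}

\begin{proof}
Since the $r_j$ are non-decreasing, the strands involved in $\delta_{r_j}$ are those which entered the coil in the first $r_j$ positions. Let $r'_j$ be the number of them which are kept; this is non-decreasing in $j$. The factor $\delta_{r_j}$ disappears if the strand it moves is deleted, and becomes $\delta_{r'_j}$ otherwise. Finally, a half twist restricts to a half twist.
\end{proof}

\begin{Lemma}[Twists and shuffle]\label{Lem:structure}
In a coil $x$, the strands moved at least $v$ times enter in the first $h_v$ positions, for some $h_v\ge 0$. We have
\begin{equation*}
x=\Big(\prod_{v\ge 1}\Delta_{h_v}^2\Big)\cdot s
\end{equation*}
where $s$ is a permutation braid in which strands moved equally often do not cross.
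\end{Lemma}

\begin{proof}
We argue by induction on the length of $x$. A strand reaches position $1$ only after all those entering on its left have been moved, so the moved strands are the first $h=h_1$ ones. The other strands pass under at all their crossings. Separating these two layers gives $x=x's'$, where $x'\in\BB_h$ is the coil formed by the moved strands, and $s'$ is a permutation braid preserving the order within each layer.

The last strand of $x'$ stays in place until the first factor $\delta_h$, and it takes $h$ such factors to move it. Thus $x'=x''\delta_h^h$ for a shorter coil $x''$. The factor $\delta_h^h=\Delta_h^2$ is central in $\BB_h$ and moves each strand once. We conclude by applying the induction hypothesis to $x''$.
\end{proof}

\subsection{The minimal braid of a Lorenz knot}

Let $w_i$ and $w'_i$ be the cyclic permutations of $w$ starting with the syllables $L^{a_i}$ and $R^{b_i}$. We rank each of the two families $(w_i)$ and $(w_i')$ lexicographically, with $L<R$.

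\begin{Theorem}[Birman--Williams {\cite[Section 5]{BW}}]\label{Thm:BW}
The knot $K(w)$ is the closure of a V-braid $\beta=x\Delta y\Delta\in\BB_t$. Its strand of index $i\in\Z/t$ starts at the rank of $w_i$, leaves $x$ at the rank of $w'_i$, and ends at the rank of $w_{i+1}$. It is moved $a_i-1$ times in $x$ and $b_i-1$ times in $y$.
\end{Theorem}

Let us indicate the dictionary with \cite{BW}. Number the points of the knot along the branch line of the template, and let $\pi$ be the first return permutation. A point $j$ whose itinerary starts with $LL$ contributes the factor $\delta_{\pi(j)-j}$ to $x$, and this factor moves the strand through $j$. The points whose itineraries start with $RR$ give $y$ symmetrically.

Conversely, the closure of every V-braid is a Lorenz link, by \cite[Section 3]{dP} and \cite[Theorem 1]{BK}.

\section{From essential tori to tubes}

We use the fractional Dehn twist coefficient $\fd\colon\BB_n\to\R$, for which we refer to \cite{Mal,IK}. It is homogeneous and invariant under conjugacy, and satisfies $\fd(\Delta^2\beta)=\fd(\beta)+1$. It does not decrease when a positive generator is inserted in a word. It is $\ge 0$ on the words which do not contain $\sigma_1^{-1}$. We also need a theorem of Ito and Kawamuro \cite[Section 8]{IK}: a knot which is the closure of a pseudo-Anosov braid with $\fd>1$ is hyperbolic.

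Suppose $t\ge 2$. The braid $\beta$ of Theorem \ref{Thm:BW} is the product of $\Delta^2$ with a positive word. This word contains every generator, because the closure is connected. Keeping each generator once leaves a conjugate of $\delta$, so that
\begin{equation*}
\fd(\beta)\ge \fd(\Delta^2\delta)=1+1/t.
\end{equation*}

We view $\beta$ as a mapping class of the plane with $t$ punctures, indexed by $\Z/t$. A \emph{system of tubes} is a family of $m\ge 2$ disjoint discs, each containing $\omega\ge 2$ punctures, which $\beta$ permutes cyclically up to isotopy. Since $\beta$ shifts the indices by one, we have $t=m\omega$, and the sets of punctures in the discs are the classes modulo $m$.

After conjugating $\beta$, we may suppose that the discs are round. Collapsing them to points defines the \emph{tubular braid} $\gamma\in\BB_m$, up to conjugacy. It satisfies $\fd(\gamma)=\fd(\beta)$, since the two mapping classes agree outside the discs.

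The following is known in substance \cite{IK,Ito}. We include the argument to have the exact form that we need.

\begin{Proposition}[Tori and tubes]\label{Prop:tubes}
The essential tori of $K(w)$ are, up to isotopy, the suspensions of the boundaries of the systems of tubes for $\beta$. There is at most one for each value of $m$. The companion is the closure of $\gamma$ and has braid index $m$. If $K(w)$ is a torus knot, then $\beta$ is periodic.
\end{Proposition}

\begin{proof}
Every orbit of curves in an invariant essential multicurve bounds a system of tubes, and two systems with disjoint boundaries are nested. Consider a maximal nested chain of systems; any given system belongs to one.

On each complementary piece, the first return map is irreducible and permutes the holes cyclically. It is therefore pseudo-Anosov, or conjugate to a power of $\delta$. The inner pieces thus suspend to hyperbolic manifolds or cable spaces. The outer piece gives a braid with $\fd>1$, whose closure is a hyperbolic knot or a non-trivial torus knot.

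Hence the tori of the chain are incompressible, and they cut the knot exterior into pieces containing no essential torus. The Seifert fibrations of adjacent pieces never match: the fibre has integral slope on the companion's side and non-integral slope on the other side. So this is the JSJ decomposition, and every essential torus is isotopic to one of its tori. These have distinct winding numbers $\omega$. For a torus knot, the chain is empty and $\beta$ is not pseudo-Anosov.

Finally, let $m'\le m$ be the braid index of the companion. Since $K(w)$ is a closed $\omega$-braid in a neighbourhood of the companion, its braid index $t=m\omega$ is at most $m'\omega$. Thus $m'=m$.
\end{proof}

\section{Companions of Lorenz knots}

\subsection{Following one strand in each tube}

The tubes need not be round in the diagram of $\beta$, so we cannot read $\gamma$ from this diagram. However, we can read one of its powers.

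\begin{proof}[Proof of Theorem \ref{Thm:powers}]
The braid $\beta^t$ is pure. Keep one of its strands in each class modulo $m$, and delete the others. By Lemma \ref{Lem:delete}, the result is a product of $t$ V-braids on $m$ strands. Performing the same deletion in a conjugate with round tubes yields $\gamma^t$. The two results are conjugate, by the braid obtained from the conjugating element upon deleting the same strands. This proves the first assertion.

For the second, we encircle the full twists as in \cite{CFKNP}. A coil in $\BB_m$ equals $\delta_2^{n_2}\cdots\delta_m^{n_m}$. Replace each $n_r$ by its remainder modulo $r$, and add an unknotted circle around the first $r$ strands at that place. A Dehn filling along this circle restores the missing full twists. In this way a coil followed by $\Delta$ is replaced by a diagram whose number of crossings is at most
\begin{equation*}
\sum_{r=2}^m\big((r-1)^2+2r\big)+\binom{m}{2}\le m^3.
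\end{equation*}

Let $M$ be the complement of the closure of $\gamma$ and its axis. For $N\ge 1$, the complement of the closure of $\gamma^{Nt}$ and its axis covers $M$ with degree $Nt$. By the above, it is a Dehn filling of a link having a connected diagram with at most $2Ntm^3+2m$ crossings. The complement of this link decomposes into four tetrahedra per crossing, with two finite vertices \cite{Weeks}.

The simplicial volume is bounded by the number of tetrahedra, is multiplicative under finite covers, and does not increase under Dehn filling \cite[Chapter 6]{Thu}. Hence
\begin{equation*}
Nt\,\lVert M\rVert\le 4(2Ntm^3+2m).
\end{equation*}
Letting $N\to\infty$ and filling the axis gives $\lVert S^3\setminus J\rVert\le\lVert M\rVert\le 8m^3$.
\end{proof}

\subsection{Extracting roots in the modular group}

The quotient $\BB_3/\langle\Delta^2\rangle$ is the modular group $\langle\Delta\rangle*\langle\delta\rangle=\Z/2*\Z/3$. Put $A=\sigma_1$ and $B=\sigma_2^{-1}$. In $\BB_3$ we have
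\begin{equation}\label{eq:AB}
\delta\Delta=\Delta^2B \qquad\text{and}\qquad \delta^2\Delta=\Delta^2A.
\end{equation}
By the normal form in a free product, an element $z$ of infinite order in the modular group is conjugate to a non-empty positive word in $A,B$, unique up to cyclic permutation. This underlies Murasugi's normal form for $3$-braids \cite{Mur}. Let $\nu(z)$ be the number of letters $B$ in that word, so that $\nu(z^n)=n\nu(z)$ for $n\ge 1$.

\begin{Lemma}[Counting negative letters]\label{Lem:count}
If a product $z$ of $n$ V-braids on three strands has infinite order in the modular group, then $\nu(z)\le 2n$.
\end{Lemma}

\begin{proof}
A coil on three strands is $x=A^p\delta^q$ with $p,q\ge 0$. By \eqref{eq:AB}, the image of $x\Delta$ in the modular group is $A^p\Delta$, $A^pB$ or $A^{p+1}$. So $z$ is represented by a positive cyclic word in $A,B,\Delta$ in which at most $2n$ letters differ from $A$. Apply, as long as possible, the following consequences of \eqref{eq:AB}:
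\begin{equation*}
\Delta\Delta\to 1\qquad A\Delta A\to B\qquad A\Delta B\to\Delta\qquad B\Delta A\to\Delta\qquad B\Delta B\to A.
\end{equation*}
Each rule shortens the word, and none increases the number of letters different from $A$. A terminal cyclic word containing $\Delta$ is one of $\Delta$, $A\Delta$, $B\Delta$, which have finite order. Hence the process ends with a word in $A,B$ containing at most $2n$ letters $B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:three}]
A non-trivial Lorenz knot is a companion of its Lorenz cables \cite[Theorem 6.2]{BW}. Conversely, let $\gamma\in\BB_m$ be the tubular braid of a companion with $m\le 3$. Recall that $\fd(\gamma)>1$ and that its permutation is an $m$-cycle.

If $\gamma$ is periodic, then it is conjugate to $\delta^q$ with $q>m$. This is the V-braid with $x=\delta^{q-m}$ and $y$ empty.

Otherwise $m=3$, and $\gamma$ is conjugate to $\Delta^{2d}u$ for some $d\in\Z$ and some positive word $u$ in $A,B$. Both letters occur in $u$, since its permutation is a $3$-cycle. Neither $u$ nor $\Delta u^{-1}\Delta^{-1}$ involves $\sigma_1^{-1}$, so $\fd(u)=0$. Thus $d=\fd(\gamma)\ge 2$.

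Theorem \ref{Thm:powers} and Lemma \ref{Lem:count} give $t\nu(\gamma)\le 2t$, so $u$ contains one or two letters $B$. Therefore $\gamma$ is conjugate to one of
\begin{align*}
\Delta^{2d}A^pBA&=(\sigma_1^p\delta^{3d-5})\,\Delta\,(\delta^2)\,\Delta
\\
\Delta^{2d}A^pBA^qB&=(\sigma_1^p\delta^{3d-5})\,\Delta\,(\sigma_1^q\delta)\,\Delta
\end{align*}
with $p,q\ge 0$, where the equalities follow from \eqref{eq:AB}. These are V-braids since $d\ge 2$.
\end{proof}

\begin{Remark}[Knots without Lorenz satellites]\label{Rem:example}
For $d\ge 3$, the braid $\Delta^{2d}AB^3$ is the product of $\Delta^{2d-3}$ with a positive braid. Its closure is thus a knot of braid index $3$, by \cite{FW}. According to \cite{BM}, any other $3$-braid closing to this knot is conjugate to it, or is related to it by a flype. On conjugacy classes a flype amounts to reading the word backwards, which preserves $\nu$. So all these braids have $\nu=3$, and the knot has no Lorenz satellite.
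\end{Remark}

\section{Twisting numbers and the dual tree}

In this section $t\ge 3$, and $D=\mathbb{C}\setminus\{1,\dots,t\}$ carries a complete hyperbolic metric of finite area. A \emph{curve} is a simple closed geodesic, and a \emph{ray} is a simple geodesic from a puncture to $\infty$. We denote by $I$ the geometric intersection number.

We use twisting numbers in the manner of Masur and Minsky \cite[Section 2.4]{MM}, and the strategy is akin to that of Behrstock's inequality \cite{Beh}. We prove the estimates directly, to obtain explicit constants.

\subsection{Twisting about a curve}

Fix a curve $c$, a lift $\tilde c$ to the hyperbolic plane, and a generator $h$ of its stabiliser in $\pi_1(D)$. The endpoints of $\tilde c$ cut the circle at infinity into two intervals. We identify each with $\R$ so that $h$ acts by $+1$. A geodesic $\ell$ crossing $\tilde c$ has endpoints $\ell^-,\ell^+$ in these intervals, and we put
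\begin{equation*}
\tw(\ell)=\ell^+-\ell^-.
\end{equation*}

\begin{Lemma}[Crossing translates]\label{Lem:translates}
If $\ell,\ell'$ cross $\tilde c$, then at least $\lvert\tw(\ell)-\tw(\ell')\rvert-1$ of the translates $h^n\ell$ cross $\ell'$. In particular:
\begin{enumerate}
\item if they lift simple geodesics which are equal or disjoint, then $\lvert\tw(\ell)-\tw(\ell')\rvert\le 1$;
\item if $\ell'$ lifts a ray, and $\ell$ lifts a ray or a curve crossing it at most once, then $\lvert\tw(\ell)-\tw(\ell')\rvert\le 2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
The geodesic $h^n\ell$ crosses $\ell'$ when $n$ lies strictly between $\ell'^+-\ell^+$ and $\ell'^--\ell^-$. This interval has length $\lvert\tw(\ell)-\tw(\ell')\rvert$. For the second item, note that $\ell'$ projects injectively, so that distinct translates crossing it give distinct intersection points in $D$.
\end{proof}

\begin{Lemma}[Multitwists]\label{Lem:multitwist}
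Let $T$ be a product of powers of Dehn twists along disjoint curves, none of which crosses $c$. Let $e$ be its exponent along $c$, possibly zero. Then $T$ has a lift $\tilde T$ such that, for every $\ell$ crossing $\tilde c$,
\begin{equation*}
\lvert\tw(\tilde T\ell)-\tw(\ell)-\epsilon e\rvert\le 2
\end{equation*}
where the sign $\epsilon$ depends only on the conventions defining $\tw$.
\end{Lemma}

\begin{proof}
We may suppose that $T$ is supported in thin annuli around its curves and around $c$. Remove their preimages from the hyperbolic plane, and let $\Omega^-,\Omega^+$ be the two regions adjacent to the strip around $\tilde c$. Choose the lift $\tilde T$ which is the identity on $\Omega^-$. It equals $h^{\epsilon e}$ on $\Omega^+$.

A point at infinity on the side of $\Omega^-$ is either fixed by $\tilde T$, or lies in an interval cut off by another boundary component of $\Omega^-$. These intervals are preserved by $\tilde T$. They are disjoint and freely permuted by $h$, so they have length at most $1$. Thus $\tilde T$ moves $\ell^-$ by at most $1$. Similarly $h^{-\epsilon e}\tilde T$ moves $\ell^+$ by at most $1$.
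\end{proof}

The next lemma is the classical commutator argument for overlapping axes in a tree, as in \cite{CM}.

\begin{Lemma}[Overlap of axes]\label{Lem:overlap}
Let $C,c'$ be curves, and $\tilde c'$ a lift of $c'$ crossing $\tilde c$. At most $I(C,c)+I(C,c')$ lifts of $C$ cross both $\tilde c$ and $\tilde c'$.
\end{Lemma}

\begin{proof}
We may assume that $N=I(C,c)$ and $N'=I(C,c')$ are positive. The lifts of $C$ are the edges of a dual tree. Those crossing $\tilde c$ form the axis of $h$, with translation length $N$. Those crossing $\tilde c'$ form the axis of a generator $h'$ of its stabiliser, with translation length $N'$.

Suppose that the axes share $N+N'+1$ consecutive edges. Inverting $h'$ if necessary, both elements translate in the same direction along this segment. Then $hh'$ and $h'h$ both send its first edge to its last. So the commutator $(hh')^{-1}h'h$ stabilises a lift of $C$, and is conjugate to a power of $C$. No non-zero power of $C$ is null-homologous in the punctured plane. Hence $h$ and $h'$ commute, which is impossible since $\tilde c$ and $\tilde c'$ cross.
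\end{proof}

\subsection{Transporting rays along the braid}

Lemma \ref{Lem:structure} writes $\beta$ as a product of four factors: nested full twists, then a permutation braid followed by $\Delta$, then nested full twists, then a permutation braid followed by $\Delta$. The twists along essential curves correspond to the levels of $w$. By Theorem \ref{Thm:BW}, the curve of a level $H$ is a round circle enclosing the strands of $H$, and its exponent is $g(H)$.

Cut the bi-infinite braid $\cdots\beta\beta\cdots$ by a plane before each factor. In the plane numbered $j\in\Z$, draw the vertical half-lines going up from the punctures. Transporting them along the braid to the plane numbered $0$ gives a system $\RR_j$ of disjoint rays in $D$. Transporting the level curves lying between the planes $2n$ and $2n+1$ gives a system $\Gamma_n$ of disjoint curves. They have the following properties.

\begin{enumerate}
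\item[(a)] We have $\RR_{j+4}=\varphi(\RR_j)$ and $\Gamma_{n+2}=\varphi(\Gamma_n)$, where $\varphi$ is the mapping class of $\beta^{\pm1}$.
\item[(b)] The system $\RR_{2n+1}$ is the image of $\RR_{2n}$ by a multitwist along $\Gamma_n$ whose exponents are the gaps. All these twists have the same direction.
\item[(c)] A curve of $\Gamma_n$ crosses each ray of $\RR_{2n}$ and of $\RR_{2n+1}$ at most once.
\item[(d)] A ray of $\RR_{2n+1}$ crosses each ray of $\RR_{2n+2}$ at most once.
\end{enumerate}

Only (d) needs comment. A permutation braid with permutation $\pi$ is obtained by keeping the punctures fixed at the points $(i,\pi(i))$, up to a reflection, while the direction of projection makes a quarter turn. The factor $\Delta$ adds a half turn. In this picture both systems consist of straight half-lines, and two of those cross at most once.

\subsection{Periodic curves avoid the wide levels}

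\begin{Proposition}[Wide levels]\label{Prop:wide}
Let $c$ be the curve of a wide level. No curve with a finite $\varphi$-orbit crosses $c$.
\end{Proposition}

\begin{proof}
Let $H$ be the level, with gap $g$ and spacing $k$. After renumbering we may suppose $c\in\Gamma_0$. We choose the sign of $\tw$ so that the twists in (b) count positively.

Each $\RR_j$ cuts $D$ into a simply connected domain, so one of its rays has a lift $\ell_j$ crossing $\tilde c$. Put $u_j=\tw(\ell_j)$. We claim that
\begin{equation}\label{eq:steps}
u_{2n+2}-u_{2n+1}\ge -2
\qquad\text{and}\qquad
u_{2n+1}-u_{2n}\ge e_n-4
\end{equation}
where $e_n\ge 0$ is the exponent of $c$ in $\Gamma_n$, equal to zero if $c\notin\Gamma_n$. The first inequality follows from (d) and Lemma \ref{Lem:translates}. If some curve of $\Gamma_n$ crosses $c$, then $e_n=0$, and the second follows from (c) by comparing $\ell_{2n}$ and $\ell_{2n+1}$ with a lift of this curve. Otherwise it follows from Lemmas \ref{Lem:multitwist} and \ref{Lem:translates}.

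Suppose that a curve $C$ with finite orbit crosses $c$. Choose it within its orbit so as to maximise $N=I(C,c)>0$. The curves $c$ and $\varphi^k(c)$ enclose the same number of punctures, and they enclose a common one by definition of $k$. Hence they cross or they coincide.

\emph{Suppose that they cross.} Choose lifts $\lambda_\pm$ of the curves $\varphi^{\pm k}(c)\in\Gamma_{\pm 2k}$ which cross $\tilde c$. Summing \eqref{eq:steps} from the plane $-4k+1$ to the plane $4k$ gives
\begin{equation*}
u_{4k}-u_{-4k+1}\ge g-2\cdot 4k-4(4k-1)=g-24k+4.
\end{equation*}
By (c) and Lemma \ref{Lem:translates}, we deduce $\tw(\lambda_+)-\tw(\lambda_-)\ge g-24k\ge 8$.

On the other hand $I(C,\varphi^{\pm k}(c))\le N$ by maximality. So at most $2N$ lifts of $C$ cross both $\tilde c$ and $\lambda_+$, by Lemma \ref{Lem:overlap}. The lifts of $C$ crossing $\tilde c$ form $N$ orbits under $h$, and one of these orbits has at most two members crossing $\lambda_+$. By Lemma \ref{Lem:translates}, its twisting number is within $3$ of $\tw(\lambda_+)$. The same holds for $\lambda_-$ and some orbit. Two lifts of $C$ have twisting numbers within $1$ of each other. Thus $\tw(\lambda_+)-\tw(\lambda_-)\le 7$, a contradiction.

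\emph{Suppose that they coincide.} Then $e_n=g$ whenever $2k$ divides $n$. Let $p>0$ be a multiple of $k$ such that $\varphi^p(C)=C$. Summing \eqref{eq:steps} gives
\begin{equation*}
u_{4p}-u_0\ge gp/k-12p\ge 20.
\end{equation*}
The class $\varphi^p$ preserves $c$ and each of its sides, so it has a lift $\psi$ preserving $\tilde c$ and commuting with $h$. On each of the two intervals at infinity, $\psi$ is increasing and commutes with $+1$, so its displacement varies by at most $1$. Hence $\tw(\psi\ell)-\tw(\ell)$ varies by at most $2$ with $\ell$.

When $\ell$ lifts $C$, this quantity is at most $1$ in absolute value. So it is at most $3$ for $\ell_0$. Since $\psi\ell_0$ and $\ell_{4p}$ both lift rays of $\RR_{4p}$, we find $u_{4p}-u_0\le 4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:wide}]
Let $c$ be the curve of $H$. If $K(w)$ were a torus knot, then $\varphi$ would have finite order by Proposition \ref{Prop:tubes}. Any curve crossing $c$ would then contradict Proposition \ref{Prop:wide}.

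If there is a companion of braid index $m$, then the boundaries of its tubes have a finite orbit, so they do not cross $c$. Thus either $c$ lies inside one tube, or every tube lies inside or outside $c$.
\end{proof}

\section{Satellites with sparse words}

\subsection{The pattern}

\begin{proof}[Proof of Theorem \ref{Thm:sparse} (1)]
Suppose that $(a_i)$ is not constant on a class $P$ modulo $m$. Put $v=\min_{i\in P}a_i$ and $H=\{i\mid a_i>v\}$. The set $H$ meets $P$ without containing it. It is either a singleton or a level, so $H\subset P$ by Theorem \ref{Thm:wide}. This means that $a_j\le v$ for all $j\notin P$.

A second such class $P'$ would give $\max_{P'}a\le\min_Pa<\max_Pa\le\min_{P'}a$, which is absurd. The same reasoning applies to $(b_i)$, so $w$ is almost $m$-periodic.

Now $\beta^m$ preserves each tube. Let $\rho\in\BB_\omega$ be obtained from $\beta^m$ by keeping only the strands of one class. Comparing with a conjugate having round tubes shows that the closure of $\rho$ is the pattern for the blackboard framing of the closure of $\gamma$. For the preferred framing, the pattern is therefore the closure of $\rho\Delta^{2e}$, where $e$ is the exponent sum of $\gamma$. We have $e>0$ by Theorem \ref{Thm:powers}.

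By Lemma \ref{Lem:delete} we can write
\begin{equation*}
\rho=x_1\Delta y_1\Delta\cdots x_m\Delta y_m\Delta
\end{equation*}
where the strands of the coil $x_j$ are moved $a_i-1$ times, with $i$ ranging over the class of $j$ modulo $m$, and likewise for $y_j$ and the $b_i$. By Lemma \ref{Lem:structure}, a coil whose strands are all moved equally often is a non-negative power of $\Delta^2$. This applies to all the $x_j$ but at most one, say $x$, and to all the $y_j$ but at most one, say $y$.

Hence $\rho\Delta^{2e}$ is conjugate to $x\Delta^{2p+1}y\Delta^{2q+1}$ for some $p,q\ge 0$. This is a V-braid, since $x\Delta^{2p}$ and $y\Delta^{2q}$ are coils.
\end{proof}

\subsection{The companion}

\begin{proof}[Proof of Theorem \ref{Thm:sparse} (2)]
Let $i,j$ lie in different classes modulo $m$. The order between $w_i$ and $w_j$ is decided by the first non-zero term in the sequence
\begin{equation*}
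a_i-a_j,\quad b_i-b_j,\quad a_{i+1}-a_{j+1},\quad b_{i+1}-b_{j+1},\quad\dots
\end{equation*}
By strictness, the signs of these terms depend only on the classes of $i$ and $j$. The same holds for $w'_i$ and $w'_j$. Therefore the strands of each class occupy consecutive positions at both ends of $x$ and of $y$. Surround them by round discs.

Every level is contained in a class or is a union of classes, so the nested twists of Lemma \ref{Lem:structure} preserve these discs. A permutation braid which maps an interval of positions onto an interval sends the round disc around the former to the round disc around the latter. Hence the discs form a system of tubes, which is round between the factors of $x\Delta y\Delta$.

Its tubular braid is thus obtained by keeping one strand of each tube, in each factor separately. It is a V-braid by Lemma \ref{Lem:delete}. Uniqueness follows from Proposition \ref{Prop:tubes}.
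\end{proof}

\begin{Remark}[A narrow level]\label{Rem:narrow}
Almost periodicity can fail for words which are not sparse. The word $L^2RL^2RLRLR$ gives the $4$-braid $\Delta^2\delta_3\delta_4$, which is conjugate to $\delta_4^6\sigma_3^{-1}$. The latter exchanges the round discs around the positions $\{1,2\}$ and $\{3,4\}$, so the knot is a cable of the trefoil. Yet the exponents $(2,2,1,1)$ vary on both classes modulo $2$.
\end{Remark}

\section{Further directions of research}

\subsection{Roots of products of V-braids}

A positive answer to the following question would imply the companion half of the conjecture, by Theorem \ref{Thm:powers}. We proved it for $m\le 3$, and we have no evidence for larger $m$.

\begin{Question}
Let $\gamma\in\BB_m$ close to a knot and satisfy $\fd(\gamma)>1$. If $\gamma^n$ is conjugate to a product of $n$ V-braids for some $n\ge 1$, must $\gamma$ be conjugate to a V-braid?
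\end{Question}

\subsection{Ties and narrow levels}

For sparse words, one case of the conjecture remains: the companion when $m\ge 4$ and $w$ is almost $m$-periodic, but not strictly so. For general words, Remark \ref{Rem:narrow} shows that an essential torus may cross the curve of a level with gap $1$. A complete proof must therefore describe such crossings, since it cannot exclude them.

\subsection*{Further background references}

Templates and the knots they carry are the subject of \cite{GHS}, and \cite{Deh} surveys Lorenz knots. The Nielsen--Thurston classification is presented in \cite{FM}.

\end{document}
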